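\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[On the multiplicities of fibres of log minimal models]{On the multiplicities of fibres of relative log minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(X,B)$ be an $\eps$-lc pair, projective over a curve, with $K_X+B$ relatively nef.
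We prove that the multiplicities of the fibres are bounded by an explicit function of $\eps$, the dimension and the degree of a birational model of the generic fibre and its boundary.
This removes the auxiliary log canonical boundary from Birkar's multiplicity theorem, as he expected should be possible.
The bound extends to sub-pairs and to all divisors over a base of arbitrary dimension.
As a consequence, the discriminant of a relatively minimal $\eps$-lc fibration with polarised fibres of bounded volume has coefficients bounded away from one, whatever the Kodaira dimension of the fibres.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicities of fibres}
If a smooth surface carries a relatively minimal fibration in curves of genus $g\geq 2$, then the multiplicities of the components of its fibres are bounded in terms of $g$, see \cite{AW}.
In higher dimensions, bounds of this kind have mostly been sought for Fano fibrations, where they were predicted by M$^c$Kernan and Shokurov.
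They were established for terminal del Pezzo fibrations by Mori and Prokhorov \cite{MP}, for toric fibrations by Alexeev and Borisov \cite{AB}, and in general by Birkar \cite{Bir-fib}.

One step in Birkar's proof is a statement which has nothing to do with Fano varieties \cite[Theorem 1.10]{Bir-fib}.
It concerns an $\eps$-lc pair over a curve which has relatively nef log canonical divisor and a birational model of bounded relative degree, and it bounds the multiplicity of a fibre along any divisor $E$ of small log discrepancy.
There is however an extra hypothesis: $E$ has to be an lc place of an auxiliary lc boundary $\Lambda$, which is subject to further conditions.
Birkar expected that $\Lambda$ can be removed, together with all assumptions that involve it, see \cite{Bir-fib} and the discussion in \cite[Section 1]{Jiao}.
Our first result confirms this, with an explicit constant.

Below, $\deg_L D$ denotes the intersection number $D\cdot L^{n-1}$ on the generic fibre of a fibration of relative dimension $n$, and $a(E;X,B)$ denotes the log discrepancy.

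\begin{theorem}\label{thm:curve}
Let $n\geq 1$, $r\geq 1$ and $0<\eps\leq 1$.
Let $(X,B)$ be an $\eps$-lc pair of dimension $n+1$, let $\pi\colon X\to Z$ and $Y\to Z$ be contractions onto a smooth curve, and let $X\dashrightarrow Y$ be a birational contraction over $Z$.
Assume that
\begin{enumerate}
\item there is a divisor $L$ on $Y$, very ample over $Z$, with $\deg_L L\leq r$ and $\deg_L B_Y\leq r$, where $B_Y$ is the pushforward of $B$;
\item either $K_X+B$ is nef over $Z$, or $X\to Y$ is a morphism and $K_X+B$ is nef over $Y$.
\end{enumerate}
Then $(X,B+\delta\,\pi^*z)$ is lc for all $z\in Z$, where
$$
\delta=\left(\frac{\eps}{4r(r^2+2n+2)^n}\right)^{2^n}.
$$
In particular, the multiplicity of $\pi^*z$ along any prime divisor $E$ over $X$ with $a(E;X,B)\leq 1$ is at most $1/\delta$.
\end{theorem}

Nothing is assumed about the singularities of $(Y,B_Y)$ or about the special fibres of $Y$, and the coefficients of $B$ may be arbitrarily small.

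The result closest to Theorem \ref{thm:curve}, besides Birkar's, is due to Jiao \cite{Jiao}.
He proved a global analogue: $\eps$-lc birational models $(X,B)$ over $\PP^n$, with $K_X+B$ nef over $\PP^n$ and with boundary of bounded degree, have bounded underlying varieties.
In Theorem \ref{thm:curve} only the generic fibre has bounded degree, and so the varieties $X$ are not bounded, even locally over $Z$.

\subsection{The case of higher-dimensional bases}
Let $\pi\colon X\to Z$ be a contraction.
A prime divisor $E$ over $X$ is \emph{vertical} if $\ord_E$ is nontrivial on the function field $k(Z)$.
Its \emph{multiplicity} is then the positive integer $m(E)$ given by
$$
\ord_E(k(Z)^*)=m(E)\,\Z .
$$
For a curve $Z$, this is the multiplicity of the fibre along $E$.
Theorem \ref{thm:curve} is a special case of the following inequality, in which $B$ need not be effective and the constant is independent of $\dim Z$.

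\begin{theorem}\label{thm:general}
Let $n\geq 1$, $r\geq 1$, $c\geq 0$ and $0<\eps\leq 1$.
Let $(X,B)$ be a sub-pair and $\pi\colon X\to Z$ a contraction of relative dimension $n$.
Let $\mu\colon W\to X$ be a projective resolution, write $K_W+B_W=\mu^*(K_X+B)$, and let $B_W^+$ be the positive part of $B_W$.
Let $H$ be a Cartier divisor on $W$ which is base point free over $Z$ and defines a birational map on the generic fibre.
Assume that
\begin{enumerate}
\item $a(E;X,B)\geq \eps$ for every vertical prime divisor $E$ over $X$;
\item $K_W+B_W+cH$ is nef over $Z$;
\item $\deg_H H\leq r$ and $\deg_H B_W^+\leq r$.
\end{enumerate}
Then every vertical prime divisor $E$ over $X$ satisfies
$$
a(E;X,B)\geq \left(\frac{\eps}{4r(r^2+c)^n}\right)^{2^n} m(E).
$$
\end{theorem}

Recall that the coefficient of the discriminant b-divisor of $(X,B)\to Z$ along a prime divisor $D$ over $Z$ is $1-\inf_E a(E;X,B)/m(E)$, where $E$ runs through the prime divisors over $X$ for which $\ord_E$ restricts to a positive multiple of $\ord_D$.
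Theorem \ref{thm:general} thus bounds all these coefficients away from one.

\subsection{Polarised fibrations}
Birkar \cite{Bir-fib} bounded the discriminant of log Calabi--Yau fibrations whose fibres carry a polarisation of bounded volume.
For nef and big polarisations, Theorem \ref{thm:general} shows that the Calabi--Yau condition can be weakened to relative minimality.

\begin{corollary}\label{cor:polarised}
For $n\geq 1$ and $V,\eps>0$ there is a constant $\delta>0$ with the following property.
Let $(X,B)$ be an $\eps$-lc pair and $\pi\colon X\to Z$ a contraction with geometric generic fibre $G$ of dimension $n$, such that $K_X+B$ is nef over $Z$.
Let $N$ be an integral $\Q$-Cartier divisor on $X$ such that $N_G$ is nef and big and $(K_G+B_G+N_G)^n\leq V$.
Then all coefficients of the discriminant b-divisor are at most $1-\delta$.
\end{corollary}

If the fibres are of general type, we obtain a polynomial bound which generalises the statement about curves mentioned at the beginning.

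\begin{corollary}\label{cor:gentype}
Let $\pi\colon X\to Z$ be a contraction onto a smooth curve such that $X$ has canonical singularities and $K_X$ is nef and big over $Z$.
If the general fibre has dimension $n\geq 1$ and volume $V$, then every component of every fibre has multiplicity at most $C_nV^{(2n+1)2^n}$, where $C_n$ depends only on $n$.
\end{corollary}

We prove Theorem \ref{thm:general} by regarding $a(E;X,B)/m(E)$ as a function on the valuations of the generic fibre, in the manner of the weight functions of Musta\c{t}\u{a} and Nicaise \cite{MN}.
This function is bounded from below by induction on $n$, see Proposition \ref{prop:bound}.
The shape of the induction is taken from Jiao \cite{Jiao}, whose method is related to earlier work of Musta\c{t}\u{a} \cite{Mus}: one projects to lower dimension, expresses log discrepancies through differences of roots, and encodes the outcome in two ideals, only one of which needs a degree bound.
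We carry this out over a discretely valued field.
The quantity to be controlled is then the ramification index, and no constant may depend on the valuations of the coefficients of the equations.
Diophantine approximation enters, as it does in \cite{AB,Bir-fib}.
The proof of Theorem \ref{thm:general} uses resolution of singularities, but neither the minimal model program nor complements.

\section{Preliminaries}

\subsection{Conventions and notation}
The ground field $k$ is algebraically closed of characteristic zero, and varieties are quasi-projective.
A \emph{contraction} is a projective morphism $\pi\colon X\to Z$ of normal varieties with $\pi_*\mathcal O_X=\mathcal O_Z$.
A \emph{birational contraction} is a birational map whose inverse contracts no divisor.

A \emph{sub-pair} $(X,B)$ consists of a normal variety and an $\R$-divisor such that $K_X+B$ is $\R$-Cartier; it is a \emph{pair} if $B\geq 0$.
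A pair is \emph{$\eps$-lc} if $a(E;X,B)\geq\eps$ for all prime divisors $E$ over $X$.

\subsection{Valuations and log discrepancies}\label{subsec:val}
Let $K$ be a finitely generated field over $k$.
A valuation of $K$ is \emph{divisorial} if it has the form $v=b\cdot\ord_E$, where $b\in\Q_{>0}$ and $E$ is a prime divisor on a normal model of $K$.
A nontrivial $\Q$-valued valuation of $K/k$ is divisorial if and only if its residue field has transcendence degree $\operatorname{trdeg}_kK-1$, cf.\ \cite[Lemma 2.45]{KM}.
In a field extension, the transcendence degree of the residue field grows at most by the transcendence degree of the extension.
Hence the restriction of a divisorial valuation to a subfield is trivial or divisorial, and its extensions to a finite extension field are divisorial.

Let $\omega\neq 0$ be a rational differential form of top degree of $K/k$.
For $v=b\cdot \ord_E$ we put
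$$
A_\omega(v):=b\,(1+\ord_E\omega).
$$
By the ramification formula, this number does not change if $v$ is extended, and $\omega$ is pulled back, to a finite extension of $K$.
If $(X,B)$ is a sub-pair with function field $K$ on which $v$ has a centre, and if we take $K_X=\dv(\omega)$, then
\begin{equation}\label{eq:discrepancy}
a(v;X,B):=b\cdot a(E;X,B)=A_\omega(v)-v(K_X+B).
\end{equation}

\subsection{Discs}
Let $w$ be a divisorial valuation of $K$ and fix an extension $\bar w$ to an algebraic closure $\bar K$.
For $g\in \bar K[x]$ we write $g_j=\frac1{j!}\,\partial^jg/\partial x^j$.
Given $\alpha\in\bar K$ and $\rho\in\Q$, the formula
\begin{equation}\label{eq:gauss}
v_{\alpha,\rho}(g)=\min_j\,\bigl(\bar w(g_j(\alpha))+j\rho\bigr)
\end{equation}
defines a valuation of $\bar K(x)$, and we use the same symbol for its restriction to $K(x)$.
Since
\begin{equation}\label{eq:linear}
v_{\alpha,\rho}(x-\beta)=\min\{\rho,\bar w(\alpha-\beta)\},
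\end{equation}
it depends only on the disc $D(\alpha,\rho)=\{\beta\in\bar K: \bar w(\alpha-\beta)\geq\rho\}$, any point of which may serve as centre.
Roots of polynomials are always counted with multiplicities.
The next lemma is standard.

\begin{lemma}\label{lem:discs}
In the above notation, the following holds.
\begin{enumerate}
\item The $v_{\alpha,\rho}$ are exactly the divisorial valuations of $K(x)$ which extend $w$.
\item $A_{\omega\wedge dx}(v_{\alpha,\rho})=A_\omega(w)+\rho$.
\item If $g\neq 0$ has exactly $j$ roots in $D(\alpha,\rho)$, then $v_{\alpha,\rho}(g)=\bar w(g_j(\alpha))+j\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite extension $K'$ of $K$ which contains $\alpha$ and an element $b$ with $\bar w(b)=\rho$, and put $z=(x-\alpha)/b$.
If $\bar w|_{K'}$ is given by the divisor $E$, then $v_{\alpha,\rho}$ is given on $K'(z)$ by $E\times\mathbb A^1_z$.
Hence it is divisorial, and (2) follows from $\omega\wedge dx=b\,\omega\wedge dz$.

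Conversely, let $v$ be a divisorial extension of $w$, and extend it to $\bar K(x)$ in such a way that it restricts to $\bar w$.
Some rational function of value zero has a residue which is transcendental over the residue field of $\bar w$.
Writing it as a product of a constant and of powers of linear polynomials, all of value zero, we find an element $(x-\alpha)/b$ with transcendental residue.
Then $v=v_{\alpha,\rho}$ with $\rho=\bar w(b)$, which proves (1).

For (3), write $g=b'\prod_\beta\bigl((x-\alpha)+(\alpha-\beta)\bigr)$.
Among the products which make up the coefficient $g_j(\alpha)$ of $(x-\alpha)^j$, exactly one has minimal valuation, namely $b'\prod_{\beta\notin D(\alpha,\rho)}(\alpha-\beta)$.
The claim now follows from (\ref{eq:linear}).
\end{proof}

\subsection{Effective birationality}
The following results are needed only for Corollaries \ref{cor:polarised} and \ref{cor:gentype}.

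\begin{theorem}\label{thm:birationality}
Let $G$ be a normal projective variety of dimension $n$.
\begin{enumerate}
\item {\rm(\cite{HM,Tak,Tsu})} There is an integer $m_n$, depending only on $n$, such that $|m_nK_G|$ is birational if $G$ is canonical and $K_G$ is big.
\item {\rm(\cite[Corollary 1.2]{Bir-pol})} There are positive integers $m$ and $l$, depending only on $n$ and $\eps$, such that $|mK_G+lN|$ is birational if $G$ is $\eps$-lc and $N$ is a nef and big integral divisor.
\end{enumerate}
\end{theorem}

\section{Weights on affine space}\label{sec:weights}

Throughout this section we fix a finitely generated field $F$ over $k$, a divisorial valuation $w_0$ of $F$ with value group $\Z$, a uniformiser $t$, and a form $\omega_0$ of top degree with $A_{\omega_0}(w_0)=0$.
Let $\V_n$ be the set of divisorial valuations of $F(x_1,\dots,x_n)$ which extend $w_0$; we impose no condition on the signs of the $v(x_i)$.
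For $v\in\V_n$ we put
$$
A(v):=A_\omega(v),\qquad\text{where}\quad \omega=\omega_0\wedge dx_1\wedge\dots\wedge dx_n,
$$
and we define the integer $m(v)\geq 1$ by asking that the value group of $v$ is $\frac{1}{m(v)}\Z$.

\subsection{Order functions and weights}

\begin{definition}
An order function of degree at most $d$ is a function on $\V_n$ of the form
$$
\phi(v)=\frac1q\min_i v(f_i),
$$
where $q\geq 1$ is an integer and the $f_i\in F[x_1,\dots,x_n]$ are finitely many nonzero polynomials of degree at most $qd$.

A weight of degree at most $d$ is a function $h=A-\phi+\psi$, where $\phi$ is an order function of degree at most $d$ and $\psi$ is an order function of any degree.
We call $h$ $\eps$-positive if $h(v)\geq \eps/m(v)$ for all $v\in\V_n$.
\end{definition}

Sums and positive rational multiples of order functions are order functions, and the degree bounds add and scale accordingly.
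A finite minimum of order functions of degree at most $d$ is again one.
Rational constants are order functions of degree zero, because $v(t)=1$.

\begin{lemma}\label{lem:symmetric}
Let $\gamma_1,\dots,\gamma_R$ be algebraic over $F(x_1,\dots,x_n)$, not all zero, and suppose that their elementary symmetric functions $e_1,\dots,e_R$ lie in $F[x_1,\dots,x_n]$.
Then $v\mapsto \min_i\bar v(\gamma_i)$ is an order function, independent of the choice of the extensions $\bar v$.
If $\deg e_l\leq ld$ for all $l$, then it has degree at most $d$.
\end{lemma}

\begin{proof}
We have $v(e_l)\geq l\min_i\bar v(\gamma_i)$, with equality if $l$ is the number of indices at which the minimum is attained.
Hence $\min_i\bar v(\gamma_i)=\min_l\frac1l v(e_l)$.
\end{proof}

\begin{lemma}\label{lem:bertini}
Let $h$ be an $\eps$-positive weight of degree at most $d$, and let $v_1\in\V_n$.
Then there are an integer $q\geq1$ and coprime nonzero polynomials $f,g$ with $\deg f\leq qd$, such that the weight
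$$
h_1(v)=A(v)-\tfrac1q v(f)+\tfrac1q v(g)
$$
is $\eps$-positive and $h_1(v_1)\leq h(v_1)$.
\end{lemma}

\begin{proof}
Write $h(v)=A(v)-\frac1q\min_i v(f_i)+\frac1q\min_l v(g^{(l)})$.
Let $g$ be one of the $g^{(l)}$ for which $v_1(g^{(l)})$ is minimal, and let $f$ be a general $k$-linear combination of the $f_i$.
Then $h_1(v_1)\leq h(v_1)$.
Cancelling common factors of $f$ and $g$ does not change $h_1$, so it remains to see that $h_1$ is $\eps$-positive.

Let $Z'$ be a smooth projective model of $F$ on which $w_0$ is given by a divisor $D_0$.
Choose a smooth projective model $U$ of $F(x_1,\dots,x_n)$ with a morphism to $Z'$, such that the linear system spanned by the $f_i$ has base point free moving part.
Then $\dv(f)=\Gamma+\Gamma_0$, where $\Gamma$ is a general member of the moving part and $v(\Gamma_0)=\min_i v(f_i)$ for all $v$.
We may assume that the supports of $\Gamma_0$, $\dv(g)$, $\dv(t)$ and $\dv(\omega)$ lie in a reduced simple normal crossing divisor $\Sigma$, which does not depend on $f$.
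By Bertini's theorem, $(U,\Sigma+\Gamma)$ is lc.

Let $v\in\V_n$.
Let $v'$ be the monomial valuation, at the smallest stratum of $\Sigma$ containing the centre of $v$, which takes the same values as $v$ on the components of $\Sigma$.
Then $v'(t)=v(t)=1$, and the centre of $v'$ contains the centre of $v$.
So $v'$ has centre $D_0$ on $Z'$, and it extends $w_0$.
Its value group is contained in that of $v$.
Hence $v'\in\V_n$ and $m(v')\leq m(v)$.
Since $a(v';U,\Sigma)=0$, formula (\ref{eq:discrepancy}) gives
$$
A(v)-A(v')=a(v;U,\Sigma)\geq v(\Gamma)\geq \tfrac1q v(\Gamma).
$$
Therefore
$$
h_1(v)\geq A(v')-\tfrac1q v'(\Gamma_0)+\tfrac1q v'(g)\geq h(v')\geq \frac{\eps}{m(v')}\geq\frac{\eps}{m(v)}. \qedhere
$$
\end{proof}

\subsection{A uniform lower bound}
All results of the introduction rest on the following estimate, whose constant does not depend on $(F,w_0)$.

\begin{proposition}\label{prop:bound}
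Let $n\geq 0$, $d\geq 1$ and $0<\eps\leq 1$.
Then every $\eps$-positive weight $h$ of degree at most $d$ on $\V_n$ satisfies
$$
h\geq \delta_n(d,\eps):=4\left(\frac{\eps}{4d^n}\right)^{2^n}.
$$
\end{proposition}

\begin{proof}
We argue by induction on $n$.
If $n=0$, then $\V_0=\{w_0\}$, $m(w_0)=1$ and $\delta_0(d,\eps)=\eps$, so there is nothing to prove.

Let $n\geq1$ and $v_1\in\V_n$.
In order to bound $h(v_1)$, we may by Lemma \ref{lem:bertini} assume that
$$
h(v)=A(v)-\tfrac1q v(f)+\tfrac1q v(g),
$$
where $f$ and $g$ are coprime and $M:=\deg f\leq qd$.
Put $x=x_n$, $S=F[x_1,\dots,x_{n-1}]$ and $K=F(x_1,\dots,x_{n-1})$.
A substitution $x_i\mapsto x_i+\lambda_ix$ for $i<n$, with general $\lambda_i\in k$, preserves $\omega$ and all degrees.
After such a substitution, and after dividing $f$ and $g$ by the same element of $F^*$, we have
$$
f=\prod_{i=1}^M(x-\alpha_i),\qquad \alpha_i\in\bar K,
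$$
and the $l$-th elementary symmetric function of the $\alpha_i$ is an element of $S$ of degree at most $l$.
Let $\beta_1,\dots,\beta_{M'}\in \bar K$ be the roots of $g\in K[x]$; none of them is a root of $f$.

For every $w\in\V_{n-1}$ we fix an extension $\bar w$ to $\bar K$.
By Lemma \ref{lem:discs}, the elements of $\V_n$ above $w$ are the $v_{\alpha,\rho}$.
By the same lemma and (\ref{eq:linear}), the function $\rho\mapsto q\,h(v_{\alpha,\rho})$ coincides up to an additive constant with
\begin{equation}\label{eq:PL}
q\rho-\sum_{i=1}^M\min\{\rho,\bar w(\alpha-\alpha_i)\}+\sum_{i=1}^{M'}\min\{\rho,\bar w(\alpha-\beta_i)\}.
\end{equation}
In particular, it is piecewise linear with finitely many breakpoints, all of which are rational.
We put
$$
\underline h(w):=\inf_{\alpha,\rho}h(v_{\alpha,\rho}).
$$

\medskip
\textbf{Step 1.}
We have $M\geq M'+q$, every root of $f$ has multiplicity at most $q$, and $\rho\mapsto h(v_{\alpha,\rho})$ is Lipschitz with constant $d$.

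\begin{proof}
The function (\ref{eq:PL}) is bounded from below, because $h>0$.
For $\rho\ll0$ its slope is $q-M+M'$, which must therefore be at most zero.
If $\alpha$ is a root of $f$ of multiplicity $b$, then the slope for $\rho\gg0$ is $q-b$, which must be at least zero.
Finally, all slopes lie between $q-M$ and $q+M'$, and hence have absolute value at most $M\leq qd$.
\end{proof}

\textbf{Step 2.}
For every $w\in\V_{n-1}$ there is a disc $D=D(\alpha,\rho)$ with $h(v_{\alpha,\rho})=\underline h(w)$.
If $j$ denotes the number of roots of $g$ in $D$, then
\begin{equation}\label{eq:slopes}
\#\{l:\bar w(\gamma-\alpha_l)>\rho\}\ \leq\ q+j\ \leq\ \#\{l:\alpha_l\in D\}\qquad\text{for all }\gamma\in D.
\end{equation}

\begin{proof}
As long as $D(\alpha,\rho)$ contains no root of $f$, the left derivative of (\ref{eq:PL}) is positive, and so enlarging the disc decreases $h$.
It is thus enough to consider discs centred at one of the finitely many $\alpha_i$.
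For each of these centres, (\ref{eq:PL}) is bounded from below, and so it attains its minimum at a rational number.
This proves the existence of $D$.

Any $\gamma\in D$ is a centre of $D$.
With this centre, the left derivative of (\ref{eq:PL}) at $\rho$ equals $q-\#\{l:\alpha_l\in D\}+j$, and it is at most zero by minimality.
The right derivative is at least zero, and it is at most $q-\#\{l:\bar w(\gamma-\alpha_l)>\rho\}+j$.
\end{proof}

\textbf{Step 3.}
For every $w\in\V_{n-1}$ we have
$$
\underline h(w)\geq \frac{\eps'}{m(w)},\qquad\text{where}\quad\eps':=\frac{\eps^2}{4d^2}.
$$

\begin{proof}
Let $D=D(\alpha,\rho)$ be as in Step 2.
It contains at least $q$ roots of $f$, and we may assume that $\alpha$ is one of them.
We first find a centre of $D$ which generates a field of small ramification index.

Let $K'\subset\bar K$ be the splitting field of $f$, and let $G\subset\operatorname{Gal}(K'/K)$ be the decomposition group of $\bar w|_{K'}$.
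Any two of the discs $D(\sigma\alpha,\rho)$, $\sigma\in G$, are equal or disjoint, and each of them contains at least $q$ roots of $f$.
So there are at most $M/q\leq d$ of them, and the stabiliser $G_0\subset G$ of $D$ has index at most $d$.
Since $\bar w$ is trivial on $\Q^*$, the element
$$
\alpha':=\frac1{|G_0|}\sum_{\sigma\in G_0}\sigma\alpha
$$
lies in $D$.
It also lies in the fixed field $K_0$ of $G_0$.
The fixed field of $G$ has the same value group as $K$, and $K_0$ has degree at most $d$ over it.
The value group of $K_0$ is therefore $\frac1\nu\Z$ for some integer $\nu\leq d\cdot m(w)$.

Next, we approximate the radius.
By Dirichlet's theorem there are integers $p$ and $l$ with
$$
1\leq l\leq \frac{2d}{\eps}\qquad\text{and}\qquad |l\nu\rho-p|\leq\frac{\eps}{2d}.
$$
Put $\rho'=p/(l\nu)$ and $v'=v_{\alpha',\rho'}\in\V_n$.
By (\ref{eq:gauss}), the values of $v'$ on $K(x)^*$ lie in $\frac1{l\nu}\Z$, and so $m(v')\leq l\nu$.
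Since $h$ is $\eps$-positive, Step 1 yields
$$
\frac{\eps}{l\nu}\leq h(v')\leq h(v_{\alpha',\rho})+d\,|\rho-\rho'|\leq \underline h(w)+\frac{\eps}{2l\nu}.
$$
Hence $\underline h(w)\geq \eps/(2l\nu)\geq \eps^2/(4d^2m(w))$.
\end{proof}

The function $\underline h$ is not yet in a form to which the induction hypothesis applies.
It suffices, however, to touch it from above at one point.

\medskip
\textbf{Step 4.}
For every $w_1\in\V_{n-1}$ there is a weight $h'$ of degree at most $d^2$ on $\V_{n-1}$, such that $h'\geq\underline h$ and $h'(w_1)=\underline h(w_1)$.

\begin{proof}
Let $D_1$ be the disc given by Step 2 for $w_1$, and let $\rho_1$ be its radius parameter.
Let $j$ be the number of roots of $g$ in $D_1$, and put $s=q+j$.
Then $q\leq s\leq M$ by (\ref{eq:slopes}).
The integers $j$ and $s$ stay fixed from now on, while $w\in\V_{n-1}$ varies.

For $1\leq i\leq M$ and a subset $T\subset\{1,\dots,M\}$ with $M-s$ elements, put $p_{i,T}=\prod_{l\in T}(\alpha_i-\alpha_l)$.
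We define
$$
P_i(w):=\min_T\bar w(p_{i,T}),\qquad u_i(w):=\bar w(g_j(\alpha_i))-P_i(w)\in\Q\cup\{\infty\}.
$$
Here $P_i(w)$ is finite, because $\alpha_i$ has multiplicity at most $q\leq s$ by Step 1.
We claim that
\begin{equation}\label{eq:support}
\underline h(w)\leq A(w)+\tfrac1q\,u_i(w)\qquad\text{for all $w$ and $i$,}
\end{equation}
with equality if $w=w_1$ and $\alpha_i\in D_1$.

To see this, arrange the numbers $\bar w(\alpha_i-\alpha_l)$, $1\leq l\leq M$, in increasing order as $c_1\leq\dots\leq c_M=\infty$, and put $c_0=-\infty$.
Then $P_i(w)=c_1+\dots+c_{M-s}$.
For any rational number $\rho$ with $c_{M-s}\leq\rho\leq c_{M-s+1}$, formulas (\ref{eq:linear}) and (\ref{eq:gauss}) give
$$
v_{\alpha_i,\rho}(f)=P_i(w)+s\rho,\qquad v_{\alpha_i,\rho}(g)\leq \bar w(g_j(\alpha_i))+j\rho .
$$
Since $A(v_{\alpha_i,\rho})=A(w)+\rho$ and $s=q+j$, the terms involving $\rho$ cancel, and we obtain
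$$
h(v_{\alpha_i,\rho})\leq A(w)+\tfrac1q u_i(w).
$$
This proves (\ref{eq:support}).
If $w=w_1$ and $\alpha_i\in D_1$, then (\ref{eq:slopes}) says that we may take $\rho=\rho_1$.
In that case the inequality for $g$ is an equality by Lemma \ref{lem:discs}(3), and $h(v_{\alpha_i,\rho_1})=\underline h(w_1)$.
The claim follows.

We now average over $q$ roots at a time, and set
$$
h'(w):=A(w)+\frac1{q^2}\min_{I}\sum_{i\in I}u_i(w),
$$
where $I$ runs through the subsets of $\{1,\dots,M\}$ with $q$ elements.
By (\ref{eq:support}), $h'\geq\underline h$.
Since $D_1$ contains at least $q$ roots of $f$, we also have $h'(w_1)=\underline h(w_1)$.

It remains to prove that $h'$ is a weight of degree at most $d^2$.
We have $h'=A-q^{-2}\Phi+q^{-2}\Psi$, where
$$
\Phi(w)=\sum_{i=1}^MP_i(w),\qquad
\Psi(w)=\min_I\Bigl(\sum_{i\in I}\bar w(g_j(\alpha_i))+\sum_{i\notin I}P_i(w)\Bigr).
$$
Thus $\Phi(w)$ and $\Psi(w)$ are the minima of $\bar w$ on the finite families
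$$
\Bigl(\,\prod_{i=1}^Mp_{i,T_i}\Bigr)_{(T_i)}\qquad\text{and}\qquad
\Bigl(\,\prod_{i\in I}g_j(\alpha_i)\prod_{i\notin I}p_{i,T_i}\Bigr)_{I,\,(T_i)_{i\notin I}},
$$
respectively.
Each family has a nonzero member, as $\Phi(w_1)$ and $\Psi(w_1)$ are finite.
The members are polynomial expressions in $\alpha_1,\dots,\alpha_M$ with coefficients in $S$, and a permutation of the $\alpha_i$ permutes the members of each family.
The elementary symmetric functions of both families therefore lie in $S$.
For the first family, the $l$-th of them is a symmetric polynomial in the $\alpha_i$ with integer coefficients, homogeneous of degree $lM(M-s)$.
As an element of $S$, it has degree at most $lM^2$.
By Lemma \ref{lem:symmetric}, $\Phi$ and $\Psi$ are order functions, and $q^{-2}\Phi$ has degree at most $M^2/q^2\leq d^2$.
\end{proof}

To finish the induction, we apply Step 4 to $w_1=v_1|_K$.
The resulting weight $h'$ is $\eps'$-positive by Step 3, and so
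$$
h(v_1)\geq\underline h(w_1)=h'(w_1)\geq\delta_{n-1}\Bigl(d^2,\frac{\eps^2}{4d^2}\Bigr)=\delta_n(d,\eps). \qedhere
$$
\end{proof}

\begin{remark}\label{rem:exponent}
The exponent of $\eps$ in Proposition \ref{prop:bound} cannot be lowered below $n+1$; in particular, it is optimal for $n=1$.
Indeed, for an integer $Q\geq2$ consider
$$
h(v)=\Bigl(A(v)-\sum_{i=1}^nv(x_i)\Bigr)+\sum_{i=1}^n|v(x_i)-Q^{-i}|+Q^{-n-1}.
$$
This differs from $A(v)-2\sum_i\min\{v(x_i),Q^{-i}\}$ by a constant, and so it is a weight of degree at most $2n$.
By Lemma \ref{lem:discs}, the first term is nonnegative, and it vanishes on valuations which are monomial in the $x_i$.
Hence $\min h=Q^{-n-1}$.
On the other hand, $h$ is $\frac1{2Q}$-positive.
To see this, let $i\geq1$ be minimal with $m(v)\leq Q^i/2$, so that $m(v)Q^{-i}\geq\frac1{2Q}$.
If $i\leq n$, then $|v(x_i)-Q^{-i}|\geq Q^{-i}$, and otherwise $Q^{-n-1}\geq Q^{-i}$.
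\end{remark}

\section{From sub-pairs to weights}

We now pass from the generic fibre to affine space by means of a finite projection.
Nefness is used to write $K_W+B_W$ in terms of order functions, and the degree bounds control the one which enters with a negative sign.

\begin{proposition}\label{prop:weight}
In the situation of Theorem \ref{thm:general}, let $E$ be a vertical prime divisor over $X$.
Put $F=k(Z)$, and let $w_0$ be the restriction of $v_E:=\frac1{m(E)}\ord_E$ to $F$.
Then for every $\eta>0$ there is an $(\eps/r)$-positive weight $h$ on $\V_n$, of degree at most $r^2+c+2\eta$, with
$$
\inf h\leq \frac{a(E;X,B)}{m(E)}+\eta .
$$
\end{proposition}

\begin{proof}
By Section \ref{subsec:val}, $w_0$ is divisorial, and it has value group $\Z$.
Let $\mathcal O$ be its valuation ring.
We may replace $Z$ by an affine neighbourhood of the generic point of the centre of $w_0$.
Let $\V$ be the set of divisorial valuations of $k(X)$ which extend $w_0$, and define $m(v)$ for $v\in\V$ as in Section \ref{sec:weights}.
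Each $v\in\V$ has a centre on $W$, and it has the form $\frac1{m(E')}\ord_{E'}$ for a vertical prime divisor $E'$ over $X$.
So the first assumption of Theorem \ref{thm:general} gives
\begin{equation}\label{eq:positive}
a(v;X,B)\geq\eps/m(v)\qquad\text{for all }v\in\V.
\end{equation}

\medskip
\textbf{Step 1.} The projection.

Choose sections $y_0,\dots,y_N$ which generate $\mathcal O_W(H)$ and map the generic fibre birationally onto a subvariety $Y_0\subset\PP^N_F$.
Its degree is $e:=\deg_HH\leq r$.
The closure $\mathcal Y$ of $Y_0$ in $\PP^N_{\mathcal O}$ is flat over $\mathcal O$, and so its special fibre has dimension $n$.
After a general $k$-linear change of coordinates, $y_0,\dots,y_n$ have no common zero on the special fibre, and hence none on $\mathcal Y$.
We may assume that $H$ is the zero divisor of $y_0$, and we put $x_i=y_i/y_0$.
Every $v\in\V$ has a centre on $\mathcal Y$, and so
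\begin{equation}\label{eq:H}
v(H)=-\min_{0\leq i\leq N}v(y_i/y_0)=-\min\{0,v(x_1),\dots,v(x_n)\}.
\end{equation}

Let $Y_1$ be the normalisation of $Y_0$.
The sections $y_0,\dots,y_n$ define a finite morphism $\tau\colon Y_1\to\PP^n_F$ of degree $e$.
The coordinate ring of $Y_1^\circ:=\tau^{-1}(\mathbb A^n_F)$ is the integral closure of $F[x_1,\dots,x_n]$ in $k(X)$.

Let $R$ be the ramification divisor of $\tau$.
Over $\bar F$, the intersection of $n-1$ general hyperplanes pulls back to a smooth curve on $Y_1$, which maps birationally onto a curve of degree $e$.
Its genus $g_1$ is at most $(e-1)(e-2)/2$, and adjunction gives
\begin{equation}\label{eq:R}
0\leq\deg R=\deg_H(K_W+(n+1)H)=2g_1-2+2e\leq e(e-1).
\end{equation}

Put $\omega=\omega_0\wedge dx_1\wedge\dots\wedge dx_n$, $K_W=\dv(\omega)$ and $\Theta=K_W+B_W$.
By (\ref{eq:discrepancy}), we have $a(v;X,B)=A_\omega(v)-v(\Theta)$ for all $v\in\V$.
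On $Y_1^\circ$, the divisor of $\omega$ is $R$.
The positive part of the pushforward of $\Theta$ to $Y_1^\circ$ therefore has degree at most $e(e-1)+r\leq r^2$.
Each prime divisor of $Y_1^\circ$ is contained in the zero set of the equation of its image in $\mathbb A^n_F$, and the degree of that equation is at most the degree of the divisor.
Taking a product of powers of such equations, we find an integer $l\geq1$ and a nonzero $f\in F[x_1,\dots,x_n]$ with
\begin{equation}\label{eq:f}
\deg f\leq l(r^2+\eta)\qquad\text{and}\qquad \dv(f)\geq l\Theta\ \text{ on }Y_1^\circ .
\end{equation}
We are free to replace $(l,f)$ by $(bl,f^b)$ for any integer $b\geq1$.

\medskip
\textbf{Step 2.} The perturbation.

Since $H$ is big over $Z$, we have $H\sim_\Q H_1+H_2$ with $H_1$ ample and $H_2\geq0$.
As $\Theta+cH$ is nef over $Z$, the divisor $\Theta-\lambda H_2+(c+\lambda)H$ is ample for all $\lambda>0$.
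We choose $\lambda\leq\eta$ sufficiently small and such that $c':=c+\lambda$ is rational, and we decrease the coefficients of $\Theta-\lambda H_2$ slightly to rational numbers.
This gives a $\Q$-divisor $\Theta'\leq\Theta$ such that $\Theta'+c'H$ is ample and $v_E(\Theta-\Theta')\leq\eta$.
The function
$$
\tilde h(v):=A_\omega(v)-v(\Theta')
$$
on $\V$ satisfies $\tilde h(v)\geq\eps/m(v)$ by (\ref{eq:positive}), and $\tilde h(v_E)\leq a(E;X,B)/m(E)+\eta$.

We may assume that $l(\Theta'+c'H)$ is an integral divisor whose sheaf is generated by finitely many global sections $\gamma_i\in k(X)^*$.
Then $\min_i v(\gamma_i)=-l\,v(\Theta'+c'H)$.
Together with (\ref{eq:H}), this gives
\begin{equation}\label{eq:htilde}
\tilde h(v)=A_\omega(v)-\Bigl(\tfrac1l v(f)+c'\min\{0,v(x_1),\dots,v(x_n)\}\Bigr)+\tfrac1l\min_i v(f\gamma_i).
\end{equation}
On $Y_1^\circ$ we have $H=0$ and so $\dv(\gamma_i)\geq-l\Theta'\geq -l\Theta$.
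By (\ref{eq:f}) and the normality of $Y_1^\circ$, each $f\gamma_i$ is a regular function on $Y_1^\circ$.
Hence it is integral over $F[x_1,\dots,x_n]$.

\medskip
\textbf{Step 3.} The descent.

For $w\in\V_n$, let $h(w)$ be the minimum of $\tilde h(v)$ over the finitely many extensions $v\in\V$ of $w$.
These satisfy $m(v)\leq e\cdot m(w)$, and so $h(w)\geq \eps/(r\,m(w))$.
Moreover, $\inf h\leq\tilde h(v_E)$.

In (\ref{eq:htilde}), we have $A_\omega(v)=A(w)$, and the expression in brackets is an order function of $w$ of degree at most $r^2+c+2\eta$.
The minimum of $v(f\gamma_i)$ over all $i$ and all extensions $v$ of $w$ equals the minimum of $\bar w$ on the images of the $f\gamma_i$ under the $e$ embeddings of $k(X)$ into an algebraic closure of $F(x_1,\dots,x_n)$.
The elementary symmetric functions of these images are polynomials, because the $f\gamma_i$ are integral.
By Lemma \ref{lem:symmetric}, this minimum is an order function of $w$.
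So $h$ is a weight of the required degree.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $E$ be a vertical prime divisor over $X$.
Propositions \ref{prop:bound} and \ref{prop:weight} give
$$
\frac{a(E;X,B)}{m(E)}+\eta\ \geq\ 4\left(\frac{\eps}{4r(r^2+c+2\eta)^n}\right)^{2^n}
$$
for all $\eta>0$, and we let $\eta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $W$ be a common resolution of $X$ and $Y$, and let $H$ be the pullback of $L$.
Since $X\dashrightarrow Y$ is a birational contraction and $B\geq0$, the pushforward of $B_W^+$ to $Y$ is $B_Y$.
Hence $\deg_HB_W^+=\deg_LB_Y\leq r$.

We claim that $K_W+B_W+(2n+2)H$ is nef over $Z$.
This is clear if $K_X+B$ is nef over $Z$.
Otherwise, $X\to Y$ is a morphism over which $K_X+B$ is nef.
Every $(K_X+B)$-negative extremal ray of $\overline{NE}(X/Z)$ is spanned by a curve $C$ with $(K_X+B)\cdot C\geq-2(n+1)$, see \cite[Theorem 3.8.1]{BCHM}.
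Such a curve is not contracted by $X\to Y$, and so the pullback of $L$ has degree at least one on it.
The claim now follows from the cone theorem.

We may thus apply Theorem \ref{thm:general} with $c=2n+2$.
If $E$ is a prime divisor over $X$ whose centre maps to $z$, then $\ord_E(\pi^*z)=m(E)$, and so $a(E;X,B)\geq\delta\,\ord_E(\pi^*z)$.
For all other $E$ we have $\ord_E(\pi^*z)=0$.
This proves both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polarised}]
We may assume that $Z$ is affine and, after a small modification \cite[Corollary 1.4.3]{BCHM}, that $X$ is $\Q$-factorial.
Then $G$ is $\eps$-lc.
Let $m$ and $l$ be as in Theorem \ref{thm:birationality}(2).
Choose a log resolution $\mu\colon W\to X$ of $(X,B)$ on which the moving part $H$ of $|mK_X+lN|$ is base point free.
Then $H$ defines a birational map on the generic fibre.
By Theorem \ref{thm:general} with $c=0$, it is enough to bound $\deg_HH$ and $\deg_HB_W^+$ in terms of $n$, $V$ and $\eps$.

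For this we restrict to geometric generic fibres, without changing the notation for $W$, $B_W$ and $H$.
The pair $(W,B_W^+)$ is klt.
By \cite[Theorem 1.2]{BCHM}, it has a minimal model $(W',B')$ over the normalised image of the birational morphism given by $H$.
Let $H'$ be the pushforward of $H$ to $W'$.
As in the proof of Theorem \ref{thm:curve}, the divisor $P:=K_{W'}+B'+2nH'$ is nef.
With $\lambda=1+(2n+1)\max\{m,l\}$, we find
\begin{align*}
(P+H')^n&=\vol(K_W+B_W^++(2n+1)H)\\
&\leq\vol\bigl(K_G+B_G+(2n+1)(mK_G+lN_G)\bigr)\leq\lambda^nV,
\end{align*}
because $B_G$ is effective and $K_G+B_G$ and $N_G$ are nef.
On the other hand, $(P+H')^n\geq H^n+P\cdot (H')^{n-1}$.
Divisors contracted by $|H|$ have degree zero, and so (\ref{eq:R}) gives
$$
P\cdot(H')^{n-1}=\deg_H(K_W+2nH)+\deg_HB_W^+\geq\deg_HB_W^+.
$$
Hence we may take $r=\lambda^nV$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gentype}]
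We may assume that $Z$ is affine.
Let $m_n$ be as in Theorem \ref{thm:birationality}(1), and let $W\to X$ be a resolution on which the moving part $H$ of $|m_nK_X|$ is base point free.
Then $1\leq\deg_HH\leq m_n^nV$, and $B_W^+=0$ because $X$ is canonical.
Theorem \ref{thm:general}, applied with $B=0$, $\eps=1$, $c=0$ and $r=m_n^nV$, shows that $m(E)\leq(4r^{2n+1})^{2^n}$ for every vertical prime divisor $E\subset X$.
\end{proof}

\begin{remark}
Neither of the two numbered assumptions in Theorem \ref{thm:curve} can be omitted.
Repeated blow-ups in one fibre of $\PP^1\times Z\to Z$ produce smooth surfaces with components of arbitrarily large multiplicity, which shows that nefness is needed.
Relatively minimal elliptic surfaces with multiple fibres show that it is not enough to bound the geometric generic fibre: the model of bounded degree has to be defined over $k(Z)$.
\end{remark}

\section{Open Questions}

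For $n\geq2$ there is a gap between the exponent $2^n$ in Proposition \ref{prop:bound} and the exponent $n+1$ in Remark \ref{rem:exponent}.

\begin{question}
For fixed $n$ and $r$, does Theorem \ref{thm:curve} hold with $\delta$ equal to a constant multiple of $\eps^{n+1}$?
\end{question}

Apart from resolution of singularities and Bertini's theorem, our argument uses characteristic zero in the ramification formula and in the averaging in Step 3 of the proof of Proposition \ref{prop:bound}.

\begin{question}
Does Theorem \ref{thm:curve} hold in positive characteristic, with a constant that is independent of the characteristic?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB}
V.\ Alexeev and A.\ Borisov, \emph{On the log discrepancies in toric Mori contractions}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{142} (2014), 3687--3694.

\bibitem{AW}
M.\ Artin and G.\ Winters, \emph{Degenerate fibres and stable reduction of curves}, Topology \textbf{10} (1971), 373--383.

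\bibitem{Bir-pol}
C.\ Birkar, \emph{Geometry of polarised varieties}, Publ.\ Math.\ IH\'ES \textbf{137} (2023), 47--105.

\bibitem{Bir-fib}
C.\ Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem{BCHM}
C.\ Birkar, P.\ Cascini, C.\ D.\ Hacon and J.\ M$^c$Kernan, \emph{Existence of minimal models for varieties of log general type}, J.\ Amer.\ Math.\ Soc.\ \textbf{23} (2010), 405--468.

\bibitem{HM}
C.\ D.\ Hacon and J.\ M$^c$Kernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent.\ Math.\ \textbf{166} (2006), 1--25.

\bibitem{Jiao}
J.\ Jiao, \emph{Boundedness of minimal modifications}, arXiv:2610.05638.

\bibitem{KM}
J.\ Koll\'ar and S.\ Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\bibitem{MP}
S.\ Mori and Yu.\ Prokhorov, \emph{Multiple fibers of del Pezzo fibrations}, Proc.\ Steklov Inst.\ Math.\ \textbf{264} (2009), 131--145.

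\bibitem{Mus}
M.\ Musta\c{t}\u{a}, \emph{Toward an inductive description of singularities of pairs}, J.\ Algebraic Geom.\ \textbf{20} (2011), 263--293.

\bibitem{MN}
M.\ Musta\c{t}\u{a} and J.\ Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr.\ Geom.\ \textbf{2} (2015), 365--404.

\bibitem{Tak}
S.\ Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent.\ Math.\ \textbf{165} (2006), 551--587.

\bibitem{Tsu}
H.\ Tsuji, \emph{Pluricanonical systems of projective varieties of general type II}, Osaka J.\ Math.\ \textbf{44} (2007), 723--764.

\end{thebibliography}

\end{document}
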